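\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\bp}{\noindent{\sl Proof.} }
\newcommand{\ep}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{A short proof of the optimal version of Hua's theorem over EAS division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A division ring is EAS if all its endomorphisms are surjective. De Seguins Pazzis and \v Semrl proved that every adjacency preserving map between two spaces of rectangular matrices over such a ring is standard or degenerate. We give a short proof of this theorem which uses only elementary linear algebra. Adjacency between a rank one matrix and an invertible $2\times2$ matrix is a linear condition on the inverse of the latter. This yields a functional equation from which the automorphism of the division ring can be read off. The fundamental theorem of affine geometry is not needed, and small fields require no separate treatment.
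\end{abstract}

\section{Introduction and statement of the main result}

Let $M_{m\times n}(\D)$ be the space of $m\times n$ matrices over a division ring $\D$. Two matrices are \emph{adjacent} when their difference has rank one. An \emph{adjacency preserver} is a map $\phi:M_{m\times n}(\D)\to M_{p\times q}(\D)$ that sends adjacent matrices to adjacent matrices. The basic examples are the \emph{standard} maps
\begin{equation}\label{std}
A\mapsto T\begin{bmatrix}A^\tau&0\\0&0\end{bmatrix}S+R
\qquad\text{and}\qquad
A\mapsto T\begin{bmatrix}{}^t(A^\sigma)&0\\0&0\end{bmatrix}S+R.
\end{equation}
Here $T$ and $S$ are invertible, $R$ is arbitrary, $\tau$ is an automorphism of $\D$ and $\sigma$ is an anti-automorphism, both applied entrywise. The first form requires $p\ge m$ and $q\ge n$, and the second $p\ge n$ and $q\ge m$.

According to Hua's fundamental theorem \cite{Hua,Wan}, for $m,n\ge2$ a bijection of $M_{m\times n}(\D)$ is standard if both it and its inverse preserve adjacency. Huang and Wan \cite{HW} removed the hypothesis on the inverse. Without bijectivity new maps appear. \v Semrl \cite{Se} studied them over general division rings, and Huang and \v Semrl \cite{HS} extended that work to $2\times2$ matrices. Many of these maps come from nonsurjective endomorphisms of $\D$. They are ruled out by assuming that $\D$ is \emph{EAS}, which means that every endomorphism of $\D$ is surjective. Finite fields, the rationals, the reals and the real quaternions have this property.

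One further class of preservers remains. For a nonzero column $x$ and a nonzero row $y$, let $L(x)$ be the set of all products $xv$ with $v$ a row, and $R(y)$ the set of all products $uy$ with $u$ a column. These are \emph{adjacent sets}: any two distinct members are adjacent. A preserver $\phi$ is \emph{degenerate with respect to $A$} if there are $x$ and $y$ such that
$$
\phi(A+N)-\phi(A)\in L(x)\cup R(y)\quad\text{whenever }\rk N\le1.
$$
It is \emph{degenerate} if this holds for every $A$. Our purpose is to give a simple proof of the following result.

\begin{theorem}[de Seguins Pazzis and \v Semrl \cite{PS}]\label{main}
Let $\D$ be an EAS division ring and $m,n,p,q$ be positive integers. Every adjacency preserver $\phi:M_{m\times n}(\D)\to M_{p\times q}(\D)$ is degenerate or standard.
\end{theorem}

The proof in \cite{PS} settles the $2\times2$ case by means of Schaeffer's nonsurjective fundamental theorem of affine geometry and several lemmas from \cite{Se}, with separate arguments for small fields. It then enlarges the matrices by induction on their size, and ends with an induction on the rank. Huang and Zhao \cite{HZ1} later worked with two division rings, using weighted semi-affine maps. They recover the EAS statement when $\D$ has at least four elements and $\phi$ is not degenerate with respect to any matrix of rank at most one.

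We keep the general plan of \cite{PS}: sort the adjacent sets through $0$, treat $2\times2$ matrices, and extend. The last two stages are done differently. In the $2\times2$ case we pass to the map $C\mapsto\phi(C^{-1})^{-1}$. It turns out to act entrywise, and its entries satisfy a Pexider-type equation that makes them a ring homomorphism plus constants. We then observe that the $2\times2$ result applies to \emph{every} $2\times2$ block. This makes $\phi$ additive, and the theorem follows. No outside result beyond elementary linear algebra is used.

Several ingredients are not new. Lemma \ref{rankone} is classical, and Lemma \ref{ranktwo}(a) is a case of Wedderburn's rank reduction formula \cite{CFG,Wed}. Lemma \ref{types} is \cite[Corollary 3.10]{PS} with a shorter proof; compare also \cite{HZ1}. Steps 1 and 2 of our key lemma condense arguments from \cite[Propositions 3.11 and 3.12]{PS}. Inversion is a familiar device in this subject, and it is natural here because it turns the maps $A\mapsto(I+A^\tau\Lambda)^{-1}A^\tau$ of \cite{Se} into $C\mapsto C^\tau+\Lambda$. Additive preservers over arbitrary division rings are classified in \cite{HZ2}, but we derive the case we need directly.

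The paper \cite{PS} also contains a complement for finite fields. In the last section we prove it independently of Theorem \ref{main}.

\begin{theorem}[\cite{PS}]\label{finite}
Over a finite field, the range of a degenerate adjacency preserver is an adjacent set.
\end{theorem}

\section{Notation and basic definitions}

Rows of length $n$ form a left vector space $\D^n$, and columns of height $m$ form a right vector space ${}^t\D^m$. Their one-dimensional subspaces are called \emph{points}, and $[x]$ is the point spanned by $x$. The sets of points are written $\PP(\D^n)$ and $\PP({}^t\D^m)$. A two-dimensional space has at least three points. The matrix units are denoted by $E_{i,j}$.

A rank one matrix is a product $xy$ of a nonzero column and a nonzero row. Its \emph{position} is the pair $([x],[y])$ formed by its column space and its row space. The matrices in this position are the $xty$ with $t\ne0$. For $e=[x]$ and $d=[y]$ we write $L_e=L(x)$ and $R_d=R(y)$, and we speak of sets of \emph{type $L$} and \emph{type $R$}. Two distinct sets of the same type have only $0$ in common. A \emph{neighbour} of a matrix is a matrix adjacent to it.

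The transpose of a matrix over $\D$ can be regarded as a matrix over the opposite ring $\D^{\rm op}$. With this convention, transposition reverses products, preserves rank and exchanges the two types. To treat both forms in (\ref{std}) at once, we let $\K$ stand for either $\D$ or $\D^{\rm op}$. If $\D$ is EAS, then every ring homomorphism $\D\to\K$ is bijective, since the square of an anti-endomorphism is an endomorphism.

We call an adjacency preserver $\phi:M_{m\times n}(\D)\to M_{p\times q}(\K)$ \emph{regular} if $\phi(0)=0$ and there are nonconstant maps
$$
\beta:\PP({}^t\D^m)\to\PP({}^t\K^p),\qquad \alpha:\PP(\D^n)\to\PP(\K^q)
$$
such that $\phi$ sends every matrix in position $(e,d)$ to a matrix in position $(\beta(e),\alpha(d))$. This forces $m,n,p,q\ge2$. The condition on positions involves only the values of $\phi$ on rank one matrices.

\section{Proof of the main result}

\subsection{Basic results on adjacent matrices}

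\begin{lemma}\label{rankone}
Two distinct rank one matrices are adjacent if and only if they have the same column space or the same row space. Every adjacent set containing $0$ lies in a set of type $L$ or $R$.
\end{lemma}

\bp The matrix $xy-uv=\begin{bmatrix}x&u\end{bmatrix}\left[\begin{smallmatrix}y\\-v\end{smallmatrix}\right]$ has rank $2$ exactly when both factors do, which is the first assertion. Suppose that two nonzero members of an adjacent set containing $0$ have different column spaces. They then share a row space. Any other nonzero member differs in column space from one of the two, so it has that row space as well. \ep

\begin{lemma}\label{ranktwo}
{\rm(a)} Let $B\in\GL_2(\D)$, let $x$ and $y$ be a nonzero column and a nonzero row, and let $t\ne0$. Then $xt^{-1}y$ is adjacent to $B$ if and only if $yB^{-1}x=t$.

{\rm(b)} Let $B$ be a rank $2$ matrix of any size. The column and row spaces of its rank one neighbours are contained in those of $B$, and no two of these neighbours have the same position.
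\end{lemma}

\bp (a) The matrix $B-xt^{-1}y$ is nonzero. It can annihilate only multiples of $B^{-1}x$, and it sends $B^{-1}x$ to $x(1-t^{-1}yB^{-1}x)$.

(b) If $B=xy+uv$, then $x,u$ span the column space of $B$ and $y,v$ span its row space. For the last assertion we may take $B=E_{1,1}+E_{2,2}$. Its rank one neighbours then lie in the upper left $2\times2$ corner, where (a) applies. \ep

Thus $B\in\GL_2(\D)$ has a neighbour in position $([x],[y])$ if and only if $yB^{-1}x\ne0$. In particular:
\begin{itemize}
\item[$(*)$] For each $e$, the matrix $B$ has a neighbour in position $(e,d)$ for all $d$ but one. For each $d$, it has such a neighbour for all $e$ but one.
\end{itemize}

\subsection{The action of a preserver on adjacent sets}

\begin{lemma}\label{types}
Let $\phi:M_{m\times n}(\D)\to M_{p\times q}(\D)$ be an adjacency preserver that fixes $0$ and is not degenerate with respect to $0$. Then either $\phi$ is regular, or the map $A\mapsto{}^t\phi(A)\in M_{q\times p}(\D^{\rm op})$ is regular.
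\end{lemma}

\bp By Lemma \ref{rankone} we can choose, for all $e$ and $d$, sets $\mathcal L(e)\supset\phi(L_e)$ and $\mathcal R(d)\supset\phi(R_d)$, each of type $L$ or $R$. Every $\mathcal L(e)$ meets every $\mathcal R(d)$ in a nonzero matrix, because $L_e\cap R_d$ contains a rank one matrix.

Each of the families $\{\mathcal L(e)\}$ and $\{\mathcal R(d)\}$ covers the images of all rank one matrices. By nondegeneracy, each family contains two distinct members of the same type. Every member of the other family meets both of them outside $0$, and so has the opposite type. Hence each family is nonconstant and of a single type, and the two types differ. If the sets $\mathcal L(e)$ are of type $L$, then $\phi$ is regular. Otherwise its transpose is. \ep

\subsection{The key lemma}

For the rest of this section $\D$ is EAS.

\begin{proposition}\label{key}
Let $\phi:M_{2\times2}(\D)\to M_{p\times q}(\K)$ be regular. Then $\phi(A)=TA^\tau S$ for all $A$, where $\tau:\D\to\K$ is an isomorphism and $T\in M_{p\times2}(\K)$, $S\in M_{2\times q}(\K)$ have rank $2$.
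\end{proposition}

\bp The proof has five steps.

\step{1} The maps $\alpha$ and $\beta$ are injective, and $\rk\phi(B)=2$ for every invertible $B$.

An invertible $B$ has a rank one neighbour, so $\rk\phi(B)\le2$. Call a point $e$ \emph{good} if $\beta$ differs from $\beta(e)$ at two or more points. Good points exist: if $e$ is not good, then $\beta$ differs from $\beta(e)$ at exactly one point, and that point is good. Define good points $d$ in the same way, using $\alpha$.

We claim that $\rk\phi(B)\ne1$ if $B$ is invertible and has a neighbour in a position $(e,d)$ with $e$ and $d$ good. Otherwise, by Lemma \ref{rankone}, $\phi(B)$ has column space $\beta(e)$ or row space $\alpha(d)$. The two cases are symmetric, so assume the first. Choose $e_1\ne e_2$ at which $\beta$ differs from $\beta(e)$. For any point $d'$, property $(*)$ gives a neighbour of $B$ in one of the positions $(e_i,d')$. Its image is adjacent to $\phi(B)$ and has a different column space, so $\alpha(d')$ is the row space of $\phi(B)$. Thus $\alpha$ is constant, a contradiction.

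Now take a rank one matrix whose column and row spaces are good, and write it as $PE_{1,1}Q$ with $P,Q$ invertible. The invertible matrices $PQ$ and $P(I+E_{1,2})Q$ are adjacent to it and to each other. Their images are distinct and do not have rank $1$. So one of the two, say $B_0$, has $\rk\phi(B_0)=2$.

Given $e_1\ne e_2$, use $(*)$ to find $d$ such that $B_0$ has neighbours in both positions $(e_1,d)$ and $(e_2,d)$. These neighbours are adjacent, so their images are distinct neighbours of $\phi(B_0)$. Lemma \ref{ranktwo}(b) gives $\beta(e_1)\ne\beta(e_2)$. Hence $\beta$ is injective, and likewise $\alpha$.

All points are therefore good, and no invertible matrix has an image of rank $1$. Nor can an invertible $B$ have image $0$, for then its invertible neighbour $B(I+E_{1,2})$ would have an image of rank $1$.

\step{2} Normalization.

Let $B$ be invertible. By $(*)$ and Lemma \ref{ranktwo}(b), the column space of $\phi(B)$ contains every $\beta(e)$. It is therefore their sum, a plane independent of $B$. In the same way the row space of $\phi(B)$ is the sum of all the $\alpha(d)$. Choosing bases of these two planes, we can write $\phi(A)=T\theta(A)S$, with $T,S$ of rank $2$ and $\theta$ a regular map into $M_{2\times2}(\K)$. We replace $\phi$ by $\theta$. Since $\alpha$ and $\beta$ are injective, the bases can be chosen so that $\alpha$ fixes the points $[(1,0)]$, $[(0,1)]$, $[(1,1)]$, and $\beta$ fixes the corresponding three points of columns.

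Call a vector \emph{normalized} if its first nonzero entry is $1$. For a normalized column $x$ and a normalized row $y$, let $x'$ and $y'$ be the normalized vectors spanning $\beta([x])$ and $\alpha([y])$. Then
$$
\begin{bmatrix}0\\1\end{bmatrix}'=\begin{bmatrix}0\\1\end{bmatrix},\quad
\begin{bmatrix}1\\s\end{bmatrix}'=\begin{bmatrix}1\\\rho(s)\end{bmatrix},\quad
(0,1)'=(0,1),\quad (1,s)'=(1,\sigma(s)),
$$
where $\rho,\sigma:\D\to\K$ are injective maps that fix $0$ and $1$.

\step{3} The inverted map acts entrywise.

For $C=[c_{ij}]\in\GL_2(\D)$ put $\psi(C)=\phi(C^{-1})^{-1}$. For normalized $x,y$ and $t\ne0$, define a nonzero scalar $k_{x,y}(t)$ by
$$
\phi(xt^{-1}y)=x'\,k_{x,y}(t)^{-1}\,y'.
$$
Applying Lemma \ref{ranktwo}(a) first over $\D$ and then over $\K$, we get
\begin{equation}\label{linear}
y'\,\psi(C)\,x'=k_{x,y}(yCx)\qquad\text{whenever }yCx\ne0.
\end{equation}
Take $x$ and $y$ with entries in $\{0,1\}$. We see that any nonzero entry, row sum or column sum of $C$ determines the corresponding entry, row sum or column sum of $\psi(C)$.

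Suppose that $c_{ij}=0$. Let $a$ be the other entry of row $i$, and $b$ the other entry of column $j$. Both are nonzero. Since $a$ is also the sum of row $i$, it determines both the sum and the other entry of row $i$ of $\psi(C)$. So $\psi(C)_{ij}$ is a function of $a$ alone. Similarly it is a function of $b$ alone. All pairs $(a,b)$ of nonzero scalars occur, so it is a constant $\lambda_{ij}$.

Consequently there are maps $h_{ij}:\D\to\K$ with $h_{ij}(0)=0$ such that
\begin{equation}\label{entries}
\psi(C)=\bigl[\lambda_{ij}+h_{ij}(c_{ij})\bigr]\qquad\text{for all }C\in\GL_2(\D).
\end{equation}

\step{4} The maps $h_{ij}$ are one and the same isomorphism.

Let $a+bs\ne0$. Each of the rows $(a,b)$ and $(a+bs,0)$ is the $i$th row of some invertible matrix, and they have the same product with $x={}^t(1,s)$. Use (\ref{linear}) for these two matrices, with this $x$ and with $y$ the $i$th unit row. By (\ref{entries}),
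\begin{equation}\label{rows}
h_{i1}(a)+h_{i2}(b)\rho(s)=h_{i1}(a+bs)\qquad\text{if }a+bs\ne0.
\end{equation}
The same argument with columns gives
\begin{equation}\label{cols}
h_{1j}(a)+\sigma(s)h_{2j}(b)=h_{1j}(a+sb)\qquad\text{if }a+sb\ne0.
\end{equation}
Setting $a=0$ and $s=1$ shows that the four maps $h_{ij}$ coincide. Call the common map $h$.

We have $h(1)E_{1,2}=\psi(I+E_{1,2})-\psi(I)\ne0$, because $(I+E_{1,2})^{-1}$ is adjacent to $I$. Multiplying $\phi$ on the left by $h(1)$ respects the normalization of Step 2 and replaces $h$ by $h(\cdot)h(1)^{-1}$. So we may assume that $h(1)=1$.

Now $a=0$ and $b=1$ in (\ref{rows}) and (\ref{cols}) give $\rho=\sigma=h$. In particular $h$ is injective. Taking $a=0$ in (\ref{rows}) shows that $h$ is multiplicative. Taking $s=1$ shows that $h(a+b)=h(a)+h(b)$ when $a+b\ne0$. For the remaining case $b=-a$ it suffices to know that $h(-1)=-1$. This is trivial in characteristic $2$, and otherwise $h(-1)$ is a square root of $1$ different from $h(1)=1$. Thus $h$ is a ring homomorphism. Since $\D$ is EAS, it is an isomorphism, which we denote by $\tau$.

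\step{5} Conclusion.

By (\ref{linear}) and (\ref{entries}), $\lambda_{ij}+t^\tau\ne0$ for every $t\ne0$. As $\tau$ is onto, $\lambda_{ij}=0$. Hence $\psi(C)=C^\tau$, that is, $\phi(B)=B^\tau$ for every invertible $B$.

Every rank one matrix has the form $xt^{-1}y$ with $x,y$ normalized, and Step 4 gives $x'=x^\tau$ and $y'=y^\tau$. Choosing an invertible $C$ with $yCx=t$, we obtain $k_{x,y}(t)=t^\tau$ from (\ref{linear}). So $\phi(A)=A^\tau$ for rank one matrices too. \ep

\subsection{From $2\times2$ matrices to the general case}

Throughout this subsection, $\phi:M_{m\times n}(\D)\to M_{p\times q}(\K)$ is regular.

\begin{lemma}\label{blocks}
For all $X\in M_{m\times2}(\D)$ and $Y\in M_{2\times n}(\D)$ of rank $2$, the map $A\mapsto\phi(XAY)$ has the form described in Proposition \ref{key}.
\end{lemma}

\bp This map is regular provided that $\beta$ is nonconstant on the points of the column space of $X$, and $\alpha$ is nonconstant on the points of the row space of $Y$. So it is enough to show that $\alpha$ and $\beta$ are injective.

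Let $x$ be a nonzero column and $y$ a nonzero row. Since $\alpha$ and $\beta$ are nonconstant, we can find $X$ and $Y$ satisfying the proviso, with first column $x$ and first row $y$ respectively. Proposition \ref{key}, applied to the matrices $tE_{1,1}$, shows that $\phi$ maps the matrices in position $([x],[y])$ \emph{onto} those in position $(\beta([x]),\alpha([y]))$.

If $\beta([u])=\beta([x])$ with $[u]\ne[x]$, it follows that $\phi(uy)=\phi(xty)$ for some $t\ne0$. This is impossible, as $uy$ and $xty$ are adjacent. So $\beta$ is injective, and likewise $\alpha$. \ep

\begin{lemma}\label{additive}
The map $\phi$ is additive.
\end{lemma}

\bp Any two rank one matrices $M,N$ lie in a common block $XM_{2\times2}(\D)Y$ with $X,Y$ of rank $2$. By Lemma \ref{blocks}, every regular map therefore satisfies $\phi(M+N)=\phi(M)+\phi(N)$.

Put $\phi_A(Z)=\phi(A+Z)-\phi(A)$, and suppose that $\phi_A$ agrees with $\phi$ on rank one matrices. Then $\phi_A$ is itself regular, so for $M,N$ of rank one
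$$
\phi_{A+M}(N)=\phi_A(M+N)-\phi_A(M)=\phi_A(N)=\phi(N).
$$
The agreement thus passes from $A$ to $A+M$, and it holds for $A=0$. Since every matrix is a sum of rank one matrices, we get $\phi(A+N)=\phi(A)+\phi(N)$ for all $A$ and all $N$ of rank one, and then for all $N$. \ep

\begin{proposition}\label{general}
We have $\phi(A)=TA^\tau S$ for all $A$, where $\tau:\D\to\K$ is an isomorphism, $T\in M_{p\times m}(\K)$ has rank $m$, and $S\in M_{n\times q}(\K)$ has rank $n$.
\end{proposition}

\bp Write $\phi(E_{1,1})=u_1v_1$. By regularity we can define columns $u_i$, rows $v_j$ and a map $\tau:\D\to\K$ by
$$
\phi(E_{i,1})=u_iv_1,\qquad \phi(E_{1,j})=u_1v_j,\qquad \phi(aE_{1,1})=u_1a^\tau v_1.
$$
Fix $i,j\ge2$. By Lemma \ref{blocks}, on the block formed by rows $1,i$ and columns $1,j$ the map $\phi$ has the form $A\mapsto T_0A^\omega S_0$. For some $c\ne0$, the first column of $T_0$ is $u_1c$ and the first row of $S_0$ is $c^{-1}v_1$. Replacing $T_0,\omega,S_0$ by $T_0c^{-1}$, $c\,\omega(\cdot)c^{-1}$, $cS_0$, we may assume that $c=1$. The three formulas above then show that $\omega=\tau$, that $T_0$ has columns $u_1,u_i$, and that $S_0$ has rows $v_1,v_j$.

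As these blocks cover all entries, $\tau$ is an isomorphism and $\phi(aE_{k,l})=u_ka^\tau v_l$ for all $k,l$ and $a$. By additivity $\phi(A)=TA^\tau S$, where $T$ has columns $u_1,\dots,u_m$ and $S$ has rows $v_1,\dots,v_n$. Finally, $Tx^\tau y^\tau S=\phi(xy)\ne0$ for all nonzero $x,y$. Since $\tau$ is onto, the columns of $T$ are independent, and so are the rows of $S$. \ep

\subsection{End of the proof}

Let $\phi$ be as in Theorem \ref{main}, and suppose that it is not degenerate with respect to some $A_0$. Lemma \ref{types} applies to $\phi_0(A)=\phi(A_0+A)-\phi(A_0)$.

If $\phi_0$ is regular, Proposition \ref{general} gives $\phi_0(A)=TA^\tau S$ with $\tau$ an automorphism of $\D$. If its transpose is regular, we use the proposition with $\K=\D^{\rm op}$ and transpose back. This gives $\phi_0(A)={}^tS\,{}^t(A^\tau)\,{}^tT$ with $\tau$ an anti-automorphism of $\D$.

In both cases the left factor has independent columns and the right factor has independent rows. Completing them to invertible matrices puts $\phi_0$ in one of the forms (\ref{std}) with $R=0$. Since $\phi(A)=\phi_0(A)+\phi(A_0)-\phi_0(A_0)$, the map $\phi$ is standard. \ep

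\section{Degenerate preservers over finite fields}

We now prove Theorem \ref{finite}, by rearranging the counting arguments of \cite[Section 4]{PS}. Let $\F$ be a field with $c$ elements, and write $\delta(A,B)=\rk(A-B)$.

\begin{lemma}\label{count}
Let $\delta(A,B)=2$. An adjacent set containing $B$ contains at most $c$ neighbours of $A$. In $M_{2\times2}(\F)$, each set $B+L_e$ or $B+R_d$ contains exactly $c$ of them.
\end{lemma}

\bp Translate so that $B=0$. By Lemmas \ref{rankone} and \ref{ranktwo}(b), it is enough to prove the second assertion. The neighbours of $A$ in $L(x)$ are the matrices $xy$ with $yA^{-1}x=1$, and this equation has $c$ solutions $y$. The case of $R(y)$ is symmetric. \ep

Let $\phi:M_{m\times n}(\F)\to M_{p\times q}(\F)$ be a degenerate adjacency preserver, and suppose that its range is not an adjacent set. Choose $A,B$ with $\delta(\phi(A),\phi(B))\ge2$ and with $r=\delta(A,B)\ge2$ minimal. We may assume that $A=0$, $\phi(0)=0$ and $B=E_{1,1}+\dots+E_{r,r}$.

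Replace the $r$th column of $B$ by an arbitrary combination of the first $r-1$ columns. This gives $c^{r-1}$ matrices of rank $r-1$, which together with $B$ form an adjacent set. By minimality their images have rank at most $1$. Hence $\phi(B)$ has rank $2$ and these images are neighbours of $0$. Lemma \ref{count} gives $c^{r-1}\le c$, so $r=2$. Restricting $\phi$ to the upper left corner, we may assume that $m=n=2$.

Call a pair $(A,B)$ \emph{separated} if $\delta(\phi(A),\phi(B))=2$. Such a pair exists, and its difference is invertible. Let $(A,B)$ be separated, and let $B'$ be a neighbour of $B$ with $B'-A$ invertible. Take a set $\mathcal C=B+L_e$ or $B+R_d$ that contains $B'$. The map $\phi$ is injective on $\mathcal C$. By Lemma \ref{count}, the images of the $c$ neighbours of $A$ in $\mathcal C$ exhaust the neighbours of $\phi(A)$ in $\phi(\mathcal C)$. So $\phi(B')$ is not adjacent to $\phi(A)$. It is not equal to $\phi(A)$ either, being adjacent to $\phi(B)$. Since $\delta(\phi(A),\phi(B'))\le2$, the pair $(A,B')$ is separated.

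Any two invertible matrices are linked by row operations that change one row at a time. Hence, if $A$ belongs to a separated pair, then $(A,A+G)$ is separated for every invertible $G$. The invertible matrices generate $M_{2\times2}(\F)$ additively, because a rank one matrix $PE_{1,2}Q$ equals $P(I+E_{1,2})Q-PQ$. Therefore every pair with invertible difference is separated.

In particular, the rank one matrices $E_{1,1}$, $E_{2,2}$ and $\left[\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right]$ have images at mutual distance $2$. These images cannot lie in a union of two adjacent sets, which contradicts degeneracy with respect to $0$. \ep

\end{document}
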